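\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ph}{\varphi}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Finite loops for saturated fusion systems}
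\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a fusion system on a finite $p$-group $S$ is saturated if and only if it is the fusion system of a finite loop that contains $S$ in its nucleus with index prime to $p$. The loop can be built on any characteristic biset whose fixed-point sets grow quickly enough. It can be chosen to extend the partial product of a linking system, or to contain prescribed loops for subsystems. In particular, there is a finite loop with the $2$-fusion and the involution centralizer of Solomon's nonexistent simple group.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ with Sylow $p$-subgroup $S$ determines a saturated fusion system $\cF_S(G)$, whose morphisms are the conjugation maps between subgroups of $S$. Some saturated fusion systems are \emph{exotic}: no finite group produces them in this way. It is then natural to ask what kind of object does the conjugating. Each of the known answers gives up part of what a finite group has.
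\begin{itemize}
\item The groups of Leary--Stancu \cite{LS} and Robinson \cite{Ro} contain $S$ as a Sylow subgroup, but are infinite in general.
\item Park's groups \cite{Pa} are finite, but $S$ is not Sylow in them.
\item Chermak's localities \cite{Ch} are finite and have $S$ as a Sylow subgroup. Their product is only partially defined, and they see only a family of large subgroups of $S$.
\item Characteristic bisets \cite{BLO} are finite, satisfy the Sylow condition, and see every subgroup. Their elements can only be multiplied by elements of $S$.
\end{itemize}

Gelvin and Reeh \cite{GR} make the case that characteristic bisets should be treated as grouplike objects. They parameterize these bisets, find a unique minimal one $\Lambda_\cF$, identify its centric part with the linking system, and form normalizers and centralizers inside it. As they point out, what is missing is a product. This paper supplies one.

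A \emph{loop} is a set $L$ with a product and a two-sided identity, in which all left and right multiplications are bijective. Its \emph{nucleus} is the group of those $a\in L$ that satisfy
\[
a(xy)=(ax)y,\qquad x(ay)=(xa)y,\qquad x(ya)=(xy)a\qquad\text{for all }x,y\in L.
\]
We call a finite loop $L$ a \emph{Sylow loop over $S$} if $S$ is a subgroup of its nucleus and $|L|/|S|$ is prime to $p$. As for a group, let $\cF_S(L)$ consist of the homomorphisms $\ph\colon P\to Q$ between subgroups of $S$ for which some $x\in L$ satisfies $xa=\ph(a)x$ for all $a\in P$.

\begin{introthm}[Proposition \ref{prop:converse} and Theorem \ref{thm:main}]\label{A}
A fusion system $\cF$ on $S$ is saturated if and only if $\cF=\cF_S(L)$ for a Sylow loop $L$ over $S$. If $|S|=p^m$, then $L$ can be chosen of order at most $|S|\,(81|S|^{14})^m$.
\end{introthm}

Associativity is therefore the only thing an exotic fusion system needs to give up, and it may keep the associative law whenever one factor lies in $S$. The familiar local constructions survive. For instance, the normalizer in $L$ of a fully normalized subgroup $P$ is a Sylow loop for $N_\cF(P)$ (Proposition \ref{prop:local}).

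Every Sylow loop is a characteristic biset for its fusion system. Our second result is a converse. Write $n_P$ for the number of points $x$ of a biset that satisfy $xa=ax$ for all $a\in P$.

\begin{introthm}[Theorem \ref{thm:bisets}]\label{B}
Let $\cF$ be saturated and let $\Omega$ be an $\cF$-characteristic biset such that $n_P\geq 80|S|^{14}\,n_R$ whenever $P<R\leq S$. Then $\Omega$ is the underlying biset of a Sylow loop with fusion system $\cF$.
\end{introthm}

Some growth condition is needed, because in a loop either $n_P=n_R$ or $n_P\geq 2n_R$.

The closest earlier result is the theorem of Ragnarsson and Stancu \cite{RS} that saturation is equivalent to a Frobenius reciprocity relation for characteristic elements. For a biset, that relation asks for an isomorphism between certain actions of $S^3$ on $\Omega\times\Omega$. A loop structure provides three such isomorphisms at once, all given by a single Latin square.

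Sections \ref{sec:background} and \ref{sec:loops} contain the background and the elementary theory of Sylow loops. Section \ref{sec:latin} contains the main technical result, a completion theorem for partial Latin squares with a group action. It is an equivariant relative of Evans' embedding theorem \cite{Ev}. Its proof combines Hilton's method of outline squares \cite{Hi} with the device, due to Graver--Jurkat \cite{GJ} and Wilson \cite{Wi}, of adding a signed design to a large uniform one. The group action creates an obstruction of the kind found by Hall and Paige \cite{HP}. In Section \ref{sec:products} we show that the extension axiom makes this obstruction vanish, and we deduce Theorems \ref{A} and \ref{B}.

In Section \ref{sec:linking} we show that the product can be made associative on as much of $L$ as a locality covers.

\begin{introthm}[Theorem \ref{thm:localities}]\label{C}
Let $(\cL,\Delta,S)$ be a locality whose fusion system $\cF$ is saturated. Then the partial product of $\cL$ extends to a Sylow loop $L$ for $\cF$, in which $\cL$ is the set of elements that conjugate some member of $\Delta$ into $S$.
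\end{introthm}

Together with a construction of Henke, Libman and Lynd \cite{HLL}, this gives a finite loop that has the Benson--Solomon fusion system $\cF_{\mathrm{Sol}}(3)$ and the involution centralizer $\mathrm{Spin}_7(3)$. In this loop the normalizer of every nontrivial subgroup of $S$ is a group.

Gelvin and Reeh also hoped that bisets would behave better than linking systems under passage from one fusion system to another. In Section \ref{sec:subsystems} we show that every inclusion of saturated fusion systems comes from an inclusion of loops, and that the smaller loop may be prescribed.

\begin{introthm}[Theorem \ref{thm:sub}]\label{D}
Let $\cF_1,\dots,\cF_k$ be saturated subsystems of a saturated fusion system $\cF$, and let $L_j$ be any Sylow loop for $\cF_j$. Then some Sylow loop for $\cF$ contains all the $L_j$ as subloops.
\end{introthm}

The loops we construct depend on choices, and they are usually much larger than $\Lambda_\cF$. We do not know whether $\Lambda_\cF$ itself is always a loop. We end with a nonconstrained example in which it is.

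\section{Background on fusion systems and bisets}\label{sec:background}

Throughout, $S$ is a nontrivial finite $p$-group and $\cF$ is a fusion system on $S$. Our terminology follows \cite{AKO}. If $\cF$ is saturated and $P$ is fully normalized, then:
\begin{itemize}
\item[(S1)] $\Aut_S(P)$ is a Sylow $p$-subgroup of $\Aut_\cF(P)$.
\item[(S2)] Each $\chi\in\Aut_\cF(P)$ extends to a morphism of $\cF$ defined on
\[N_\chi=\{g\in N_S(P)\mid \chi c_g\chi^{-1}\in\Aut_S(P)\}.\]
\item[(S3)] For each $\cF$-conjugate $Q$ of $P$ there is $\psi\in\cF(N_S(Q),N_S(P))$ with $\psi(Q)=P$ \cite[Lemma I.2.6]{AKO}.
\end{itemize}

A \emph{biset} is a finite set with commuting free left and right actions of $S$. For a point $x$ of a biset $\Omega$, the stabilizer $\{(b,a)\mid bx=xa\}$ is the graph of an injective homomorphism $c_x\colon S_x\to S$. We denote the isomorphism type of the orbit of $x$ by $[S_x,c_x]$. For an injective homomorphism $\ph\colon P\to S$ set
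\[
\Omega^\ph=\{x\in\Omega\mid xa=\ph(a)x\text{ for all }a\in P\},\qquad n_P=n_P(\Omega)=|\Omega^{\iota_P}|,
\]
where $\iota_P$ is the inclusion.

\begin{definition}
A \emph{family} is a possibly empty set $\cH$ of subgroups of $S$, closed under $\cF$-conjugacy and overgroups. Put $\Omega_\cH=\{x\in\Omega\mid S_x\in\cH\}$.

A biset $\Omega$ is \emph{$\cF$-generated} if every $c_x$ lies in $\cF$. It is \emph{stable on $\cH$} if $|\Omega^\ph|=n_P=n_{\ph P}$ for all $P\in\cH$ and $\ph\in\cF(P,S)$. It is \emph{semicharacteristic} if it is $\cF$-generated and stable on all subgroups, and \emph{characteristic} if moreover $p\nmid|\Omega|/|S|$.
\end{definition}

The orbit $[P,\ph]$ has $|S|^2/|P|$ points. Hence a semicharacteristic biset satisfies
\begin{equation}\label{eq:top}
|\Omega|/|S|\equiv|\Omega_{\{S\}}|/|S|=|\Out_\cF(S)|\cdot n_S/|Z(S)|\pmod p .
\end{equation}
If $\Omega$ is characteristic, it follows that $n_P\geq n_S>0$ for all $P$. Thus $\Omega^\ph\neq\emptyset$ exactly when $\ph$ lies in $\cF$.

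We use two published results.

\begin{theorem}[{\cite{Pu}; see also \cite{RS}}]\label{thm:puig}
A fusion system that has a characteristic biset is saturated.
\end{theorem}

\begin{theorem}[{\cite[Theorems 4.5 and 5.3, Remark 4.6]{GR}}]\label{thm:GR}
Let $\cF$ be saturated and $P$ fully normalized. There is a semicharacteristic biset $\Omega_P$ that contains exactly one orbit $[P,\iota_P]$, and in which every $S_x$ is $\cF$-conjugate to a subgroup of $P$. The biset $\Lambda_\cF=\Omega_S$ is the unique minimal characteristic biset.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $\Omega$ be semicharacteristic.
\begin{enumerate}
\item\label{it:twist} If $\psi\in\cF(R,S)$ and $\psi'\in\cF(R',S)$, there is a permutation $\beta$ of $\Omega$ with $\beta(axb)=\psi(a)\beta(x)\psi'(b)$ for all $a\in R$, $b\in R'$ and $x\in\Omega$.
\item\label{it:singular} If $\ph\in\cF(P,S)$ and $P<S$, then at most $|S|^2\max_{R>P}n_R$ points $x\in\Omega^\ph$ have $S_x\neq P$.
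\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:twist}, stability shows that every subgroup of $R\times R'$ has the same number of fixed points under the two actions, so the actions are isomorphic. For \ref{it:singular}, each such point is fixed by a strictly larger graph, generated by the graph of $\ph$ and one more element of $S\times S$. There are at most $|S|^2$ of these, and each fixes at most $\max_{R>P}n_R$ points.
\end{proof}

\section{The fusion system of a loop}\label{sec:loops}

In this section we prove the easy half of Theorem \ref{A} and record the local structure of a Sylow loop. If $S$ is a subgroup of the nucleus of a finite loop $L$, then multiplication makes $L$ a biset.

\begin{prop}\label{prop:converse}
If $L$ is a Sylow loop over $S$, then $\cF_S(L)$ is a saturated fusion system and $L$ is a characteristic biset for it.
\end{prop}

\begin{proof}
Let $\ph\colon P\to Q$ and $\psi\colon Q\to R$ be isomorphisms between subgroups of $S$, and let $x\in L^\psi$. For $y\in L$ and $a\in P$ we have
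\[
(xy)a=x(ya),\qquad \psi\ph(a)(xy)=(x\ph(a))y=x(\ph(a)y).
\]
So $xy\in L^{\psi\ph}$ if and only if $y\in L^\ph$, and left multiplication by $x$ is a bijection $L^\ph\to L^{\psi\ph}$. In the same way, right multiplication by an element of $L^\ph$ is a bijection $L^\psi\to L^{\psi\ph}$.

It follows that $\cF_S(L)$ is closed under composition. Taking $\ph=\psi^{-1}$ and using $1\in L^{\iota_R}$ shows that it is closed under inverses. It is closed under restriction and contains the conjugations by $S$, so it is a fusion system. The two bijections show that $L$ is stable on all subgroups. Hence $L$ is characteristic, and Theorem \ref{thm:puig} applies.
\end{proof}

For $P\leq S$ and $K\leq\Aut(P)$, let $N_L^K(P)=\bigcup_{\alpha\in K}L^\alpha$. This is the $K$-normalizer subbiset of \cite[Section 9]{GR}. We write $C_L(P)$ when $K=1$ and $N_L(P)$ when $K=\Aut(P)$.

\begin{prop}\label{prop:local}
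Let $L$ be a Sylow loop with fusion system $\cF$. Then $N_L^K(P)$ is a subloop, and $x\mapsto c_x|_P$ is a homomorphism from it onto $K\cap\Aut_\cF(P)$ with kernel $C_L(P)$. If $P$ is fully $K$-normalized, then $N_L^K(P)$ is a Sylow loop over $N_S^K(P)$ with fusion system $N_\cF^K(P)$.
\end{prop}

\begin{proof}
The first assertion follows from the bijections above. The fusion system is $N_\cF^K(P)$ by the definition of that system. It remains to check the index.

A coset $Sx$ is fixed by right multiplication by $P$ exactly when $P\leq S_x$. Counting such cosets gives
\[
0\not\equiv\frac{|L|}{|S|}\equiv\frac{|\cF(P,S)|\,n_P}{|S|}=\sum_\ph\frac{n_P}{|C_S(\ph P)|}\pmod p,
\]
where $\ph$ runs over $\cF(P,S)$ modulo conjugation in $S$. Each term is an integer, since $C_S(\ph P)$ acts freely on $L^\ph$. So $n_P/|C_S(P)|$ is prime to $p$ when $P$ is fully centralized. A fully $K$-normalized subgroup is fully centralized, and $K\cap\Aut_S(P)$ is then a Sylow $p$-subgroup of $K\cap\Aut_\cF(P)$ (Puig; see \cite[Proposition 9.2]{GR}). The result follows.
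\end{proof}

\begin{remark}
A proper subloop $M$ of a finite loop has at most half its order, since $xM$ is disjoint from $M$ when $x\notin M$. Applied to $C_L(R)\leq C_L(P)$, this gives $n_P=n_R$ or $n_P\geq2n_R$ for $P<R$. So not every characteristic biset is a loop. For example, if $|S|=p$, then $(p+1)[S,\iota_S]+[1,\iota_1]$ is characteristic for $\cF_S(S)$ and has $n_S<n_1<2n_S$.
\end{remark}

\section{Latin squares with a group action}\label{sec:latin}

This section is purely combinatorial. Let $Z_1,Z_2,Z_3$ be finite sets, with indices read modulo $3$. A \emph{triple} is an element of $Z_1\times Z_2\times Z_3$, and a \emph{pair} is an element of some $Z_i\times Z_{i+1}$. Each triple contains three pairs.

A \emph{partial Latin square} is a set $T$ of triples, no two of which contain the same pair. A pair is \emph{covered} if it lies in a triple of $T$, and $T$ is a \emph{Latin square} if every pair is covered. For a function $f$ on triples, let $\partial f$ be the function whose value on a pair is the sum of $f$ over the triples containing it.

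We begin with an equivariant form of Hilton's theorem on outline squares \cite{Hi}.

\begin{lemma}\label{lem:detach}
Let a finite group $W$ act on finite sets $V_1,V_2,V_3$, and let $m$ be an invariant function from each $V_i$ to the positive integers. Assume that the stabilizer of any point with $m>1$ acts freely on the other two sets. Let $f$ be an invariant function from triples to $\ZZ_{\geq0}$ with $\partial f(u,v)=m(u)m(v)$ for all pairs. Then there is an invariant Latin square on the $W$-sets
\[\widetilde V_i=\{(v,r)\mid v\in V_i,\ 1\leq r\leq m(v)\}\]
that has exactly $f(t)$ triples above each triple $t$.
\end{lemma}

\begin{proof}
Suppose $a\in V_1$ has $m(a)>1$, and let $C$ be its stabilizer. Form the bipartite multigraph on $V_2\sqcup V_3$ with $f(a,b,c)$ edges from $b$ to $c$. The group $C$ acts on it, freely on the vertices. So in the quotient multigraph the orbit of a vertex $v$ has degree $m(a)m(v)$.

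Split each such orbit into $m(v)$ vertices of degree $m(a)$. By K\H{o}nig's theorem, the resulting regular bipartite multigraph is a union of $m(a)$ perfect matchings. Pulling these back, we write $f(a,-,-)$ as a sum of $C$-invariant nonnegative integer matrices $f_1,\dots,f_{m(a)}$. Each has row sums $m(b)$ and column sums $m(c)$.

Replace every $ga$ by points $(ga,1),\dots,(ga,m(a))$ of weight $1$, and give the triple $((ga,r),gb,gc)$ the value $f_r(b,c)$. This is well defined and preserves all the hypotheses. Repeat in all three sets until every weight is $1$. At that point $\partial f=1$, so $f$ is the indicator function of a Latin square.
\end{proof}

\begin{theorem}\label{thm:latin}
Let $W$ be a group of order $w$ with normal subgroups $C_1,C_2,C_3$, acting on sets $Z_1,Z_2,Z_3$ of the same cardinality $n$. Let $X_i\subseteq Z_i$ be invariant subsets of cardinality at most $x$, where $x\geq1$. Let $T\subseteq X_1\times X_2\times X_3$ be an invariant partial Latin square. Assume the following.
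\begin{enumerate}
\item\label{h:free} Every point of $Z_i\setminus X_i$ has stabilizer $C_i$, and $C_i$ acts freely on $Z_j$ for $j\neq i$.
\item\label{h:sing} Every pair with nontrivial stabilizer is covered by $T$.
\item\label{h:obs} Either $W$ is generated by stabilizers of points, or there exists some invariant Latin square on $Z_1,Z_2,Z_3$.
\item\label{h:size} $n\geq80w^4x$.
\end{enumerate}
Then $T$ is contained in an invariant Latin square on $Z_1,Z_2,Z_3$.
\end{theorem}

\begin{proof}
Put $B_i=W/C_i$ and $w_i=|B_i|$, and identify $Z_i\setminus X_i$ with $B_i\times\{1,\dots,m_i\}$. By \ref{h:size},
\begin{equation}\label{eq:m}
m_i\geq(n-x)/w\geq x+2w^2 .
\end{equation}
Let $V_i=X_i\sqcup B_i$. Call the points of $X_i$ \emph{old} and give them weight $m=1$. Call the points of $B_i$ \emph{new} and give them weight $m=m_i$.

A pair of points of the $V_i$ is \emph{open} if it is not covered by $T$, and a triple is \emph{open} if its three pairs are. Open pairs have trivial stabilizer by \ref{h:free} and \ref{h:sing}. We may therefore regard an invariant integer function supported on open pairs, or on open triples, as an integer combination of orbits. Then $\partial$ sends the orbit of an open triple to the sum of the orbits of its three pairs.

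Let $\mu(u,v)=m(u)m(v)$ on open pairs, and $\mu=0$ on covered pairs. It suffices to find an invariant integer function $f\geq0$, supported on open triples, with $\partial f=\mu$. Indeed, Lemma \ref{lem:detach} then applies to the sum of $f$ and the indicator function of $T$.

We build $f$ in stages, and at each stage we call $\mu-\partial f$ the \emph{demand}. The demand is always \emph{balanced}: for $v\in V_i$, its sum over the pairs joining $v$ to $V_{i+1}$ equals its sum over the pairs joining $v$ to $V_{i-1}$. This holds for $\mu$ because $|Z_{i+1}|=|Z_{i-1}|$, and it holds for every $\partial f$.

\smallskip\noindent(1) \emph{Pairs containing an old point.}
For each orbit of open pairs of old points, complete one representative to a triple by a new point, and add the orbit of this triple to $f$. The demand now vanishes on pairs of old points. On a pair with exactly one old point it has dropped by at most $x$.

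Next add $2w$ to the value of $f$ on every triple with exactly one old point. By \eqref{eq:m}, the demand on pairs with one old point is still nonnegative.

If one of these pairs, containing the old point $a$, has positive demand, then by balance so does a pair joining $a$ to the remaining set. Add to $f$ the orbit of the triple formed by these two pairs. Repeat until the demand vanishes on all pairs containing an old point.

\smallskip\noindent(2) \emph{A uniform layer.}
Add $\lambda=\lfloor n^2/(w_1w_2w_3)\rfloor$ to the value of $f$ on every triple of new points. Let $\zeta$ be the resulting demand, which is supported on pairs of new points.

Consider a pair in $B_2\times B_3$. Step (1) lowered its demand by at most $xm_2\leq xn$, and the present step lowered it by $\lambda w_1$. Since $n^2-2xn\leq w_2m_2\cdot w_3m_3\leq n^2$, we get $-3xn\leq\zeta\leq w$ on this pair. The same holds for the other pairs of new points.

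There are at most $3w$ orbits of such pairs. So the sum $\|\zeta\|$ of the absolute values of the coefficients of $\zeta$ satisfies
\begin{equation}\label{eq:zeta}
\|\zeta\|\leq9wxn .
\end{equation}
It remains to write $\zeta$ as the boundary of a signed combination that is small enough to keep $f$ nonnegative.

\smallskip\noindent(3) \emph{Reduction to one group element.}
For $g\in W$, let $e_i(g)$ be the orbit of $(C_i,gC_{i+1})$, and put $\bar e_i(g)=e_i(g)-e_i(1)$. Every orbit of pairs of new points is some $e_i(g)$. If $g_1g_2g_3=1$, then $e_1(g_1)+e_2(g_2)+e_3(g_3)$ is the boundary of the orbit of $(C_1,g_1C_2,g_1g_2C_3)$.

Write $\alpha\equiv_r\beta$ if $\alpha-\beta$ is the boundary of a signed sum of at most $r$ orbits of triples of new points. Compare the factorizations $(g,1,g^{-1})$ and $(1,g,g^{-1})$ of the identity, and their cyclic shifts. This gives $\bar e_i(g)\equiv_2\bar e_j(g)$ for all $i,j$. Comparing $(g,h,(gh)^{-1})$ with $(gh,1,(gh)^{-1})$ gives $\bar e_1(g)+\bar e_2(h)\equiv_2\bar e_1(gh)$. With $\epsilon=\bar e_1$, we conclude that
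\begin{equation}\label{eq:hom}
\epsilon(g)+\epsilon(h)\equiv_4\epsilon(gh),\qquad \epsilon(g)-\epsilon(h)\equiv_4\epsilon(gh^{-1}).
\end{equation}

As $\zeta$ is balanced, its coefficients have the same sum $t$ on each of the three sets $B_i\times B_{i+1}$. Thus $\zeta$ is $t\,(e_1(1)+e_2(1)+e_3(1))$ plus a sum of $\|\zeta\|$ terms $\pm\bar e_i(g)$. Since $|t|\leq\|\zeta\|$ and $\epsilon(1)=0$, there is a $g_0\in W$ with
\begin{equation}\label{eq:g0}
\zeta\equiv_{7\|\zeta\|}\epsilon(g_0).
\end{equation}

\smallskip\noindent(4) \emph{The obstruction vanishes.}
Let $W_1$ be the subgroup generated by all commutators and all stabilizers of points. Write the abelian group $A=W/W_1$ additively. Choose equivariant maps $\ell\colon V_i\to A$ with $\ell(gC_i)=gW_1$, and pull them back to the $Z_i$.

For the orbit of a pair $(u,v)$ set $\delta=\ell(v)-\ell(u)$, and extend $\delta$ linearly. The values of $\delta$ on the three pairs of any triple add up to zero. Now let $T'$ be any invariant partial Latin square on the $Z_i$. For each $i$, the orbits on $T'$ correspond bijectively to the orbits of pairs in $Z_i\times Z_{i+1}$ that it covers. Hence $\delta$ sums to zero over the orbits of pairs covered by $T'$.

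By \ref{h:obs}, either $A=0$ or we may take $T'$ to be a Latin square. In both cases $\delta$ sums to zero over all orbits of pairs of the $Z_i$. Taking $T'=T$ and subtracting, we find that $\delta$ sums to zero over the orbits not covered by $T$. This last sum is $\delta(\mu)$. Since $\delta$ kills boundaries,
\[g_0W_1=\delta(\epsilon(g_0))=\delta(\zeta)=\delta(\mu)=0 .\]

\smallskip\noindent(5) \emph{Conclusion.}
By (4), $g_0$ is a product of at most $w$ elements, each of which is a commutator or fixes a point. If $g$ is a commutator, then $\epsilon(g)\equiv_{12}0$ by \eqref{eq:hom}. If $g$ fixes $a\in V_i$, consider the two open triples with entries $a,C_{i+1},gC_{i+2}$ and $a,C_{i+1},C_{i+2}$. The boundaries of their orbits differ by $\bar e_{i+1}(g)$, and $\bar e_{i+1}(g)\equiv_2\epsilon(g)$.

Using \eqref{eq:hom} once more, $\epsilon(g_0)$ is the boundary of a signed sum of at most $16w$ orbits of open triples. Each of these has at most one old point, and at most $2w$ of them have one. By \eqref{eq:zeta} and \eqref{eq:g0}, it follows that $\zeta=\partial f'$ for an invariant integer function $f'$ such that:
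\begin{itemize}
\item $|f'|\leq2w$ on triples with exactly one old point;
\item $|f'|\leq63wxn+16w\leq79wxn$ on triples of new points;
\item $f'=0$ on all other triples.
\end{itemize}
On the first kind of triple $f\geq2w$. On the second, $f=\lambda\geq n^2/w^3-1\geq79wxn$ by \ref{h:size}. So $f+f'\geq0$ and $\partial(f+f')=\mu$.
\end{proof}

\begin{remark}
Hypothesis \ref{h:obs} cannot be dropped, however large $n$ is. Let a group of order $2$ act freely on three sets of size $n\equiv2\pmod 4$. Then $\delta$ is nonzero on exactly $3n^2/4$ orbits of pairs. This number is odd, so no invariant Latin square exists. This is the parity obstruction familiar from \cite{HP}.
\end{remark}

\section{Products on characteristic bisets}\label{sec:products}

From now on $\cF$ is saturated. We construct a multiplication table one conjugacy class of subgroups at a time, starting from $S$ and working downward.

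Given a biset $\Omega$, let $Z_1,Z_2,Z_3$ be three copies of it, with $S^3$ acting by
\[
(s_1,s_2,s_3)\cdot(x,y,z)=(s_2xs_3^{-1},\ s_3ys_1^{-1},\ s_2zs_1^{-1}).
\]
The $i$th factor of $S^3$ acts trivially on $Z_i$ and freely on the other two copies.

\begin{definition}
A \emph{partial product} on $\Omega$ is an $S^3$-invariant partial Latin square $T$ on $Z_1,Z_2,Z_3$. We think of $(x,y,z)\in T$ as the equation $xy=z$. A \emph{product} is a partial product that is a Latin square.

A subgroup $D\leq S^3$ is \emph{$\cF$-diagonal} if its three projections $\pi_i\colon D\to S$ are injective and every $\pi_i\pi_j^{-1}$ lies in $\cF$. Its \emph{type} is the common $\cF$-conjugacy class of the groups $\pi_i(D)$. If $\Omega$ is $\cF$-generated, then the stabilizer of every pair is $\cF$-diagonal. We say that $T$ is \emph{complete on} a family $\cH$ if it covers every pair whose stabilizer has type in $\cH$.
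\end{definition}

An element that fixes a covered pair also fixes the triple that covers it. We use this fact without further mention. The next lemma is Albert's principal isotopy \cite{Al}, which lets us ignore the identity element until the end.

\begin{lemma}\label{lem:isotope}
Let $*$ be a product on an $\cF$-characteristic biset $\Omega$. Then $\Omega$ is the underlying biset of a Sylow loop with fusion system $\cF$.

Suppose further that $X$ is a subbiset containing a point $e\in\Omega^{\iota_S}$, and that $e*x=x=x*e$ for all $x\in X$. Then the loop can be chosen to have identity $e$ and to satisfy $xy=x*y$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
Pick $e\in\Omega^{\iota_S}$. The maps $\rho(x)=x*e$ and $\lambda(y)=e*y$ are automorphisms of the biset. So $xy=\rho^{-1}(x)*\lambda^{-1}(y)$ is again a product, and it has the identity $1=e*e\in\Omega^{\iota_S}$.

By invariance, left and right multiplication by $s1$ are the given actions of $s\in S$. Hence $s\mapsto s1$ embeds $S$ as a subgroup, and invariance says precisely that this subgroup lies in the nucleus. The fusion system is $\cF$, because $\Omega^\ph\neq\emptyset$ exactly for $\ph$ in $\cF$. In the situation of the last statement, $\rho$ and $\lambda$ are the identity on $X$.
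\end{proof}

\begin{definition}
Let $X$ be a subbiset of a characteristic biset $\Omega$. We say that $\Omega$ has \emph{room at $P$ over $X$} if, for every $\cF$-conjugate $Q$ of $P$ and every $\ph\in\cF(Q,S)$,
\[
n_P\geq80|S|^{12}\cdot\max\bigl(1,\ |\{x\in\Omega^\ph\mid x\in X\text{ or }S_x\neq Q\}|\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:extend}
Let $\Omega$ be a characteristic biset, $\cH$ a family, and $X$ a subbiset containing $\Omega_\cH$. Let $T$ be a partial product on $X$ that is complete on $\cH$. If $\Omega$ has room over $X$ at every $P\notin\cH$, then $T$ extends to a product on $\Omega$.
\end{theorem}

\begin{proof}
A pair in $\Omega$ whose stabilizer has type in $\cH$ has both entries in $\Omega_\cH$. So $T$ is also complete on $\cH$ as a partial product on $\Omega$. If $\cH$ contains all subgroups, we are done.

Otherwise choose a fully normalized $P\notin\cH$ of maximal order, and let $\cH'$ be the family obtained by adding the class of $P$ to $\cH$. We will extend $T$ to a partial product on $X'=X\cup\Omega_{\cH'}$ that is complete on $\cH'$. Having room over $X'$ at a subgroup outside $\cH'$ is the same as having room over $X$ there, so the theorem then follows by induction.

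\smallskip\noindent(1) \emph{The local problem.}
Let $D$ be an $\cF$-diagonal subgroup of type $P$, and put $Q_i=\pi_i(D)$. The group $W=N_{S^3}(D)/D$ acts on the three fixed-point sets $Z_i^D$, and each of these has $n_P$ elements.

The $i$th factor of $S^3$ meets $N_{S^3}(D)$ in $C_S(Q_i)$. The image $C_i$ of this group is normal in $W$, acts trivially on $Z_i^D$, and acts freely on the other two sets. Let $X_i=X\cap Z_i^D$, and let $T^D$ be the set of triples of $T$ fixed by $D$. We check the hypotheses of Theorem \ref{thm:latin}.

All subgroups of order greater than $|P|$ lie in $\cH$. So the stabilizer in $S\times S$ of a point of $Z_i^D\setminus X_i$ is just the projection of $D$, and its stabilizer in $W$ is $C_i$. This gives \ref{h:free}.

A pair with nontrivial stabilizer in $W$ has a stabilizer in $S^3$ that properly contains $D$. It is therefore covered by $T$, and hence by $T^D$. This gives \ref{h:sing}.

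Since $|W|\leq|S|^3$, the room assumption gives \ref{h:size}. We verify \ref{h:obs} in two steps.

\smallskip\noindent(2) \emph{The case $Q_1=Q_2=Q_3=P$.}
Put $\chi=\pi_2\pi_3^{-1}\in\Aut_\cF(P)$. By (S2), $\chi$ extends to some $\widetilde\chi\in\cF(N_\chi,S)$. Choose $u\in\Omega^{\widetilde\chi}$, and note that $u\in Z_1^D$.

If $(g_1,g_2,g_3)$ normalizes $D$, then $c_{g_2}=\chi c_{g_3}\chi^{-1}$ on $P$. So $g_3\in N_\chi$, and $g_2=c\,\widetilde\chi(g_3)$ for some $c\in C_S(P)$. Hence
\[(g_1,g_2,g_3)=(1,c,1)\,(g_1,\widetilde\chi(g_3),g_3).\]
Both factors normalize $D$. The first fixes every point of $Z_2^D$, and the second fixes $u$. Thus $W$ is generated by stabilizers of points. By Theorem \ref{thm:latin}, $T^D$ extends to a $W$-invariant Latin square on the sets $Z_i^D$.

\smallskip\noindent(3) \emph{The general case.}
By (S3), choose $\psi_i\in\cF(N_S(Q_i),N_S(P))$ with $\psi_i(Q_i)=P$, and let $\psi=\psi_1\times\psi_2\times\psi_3$. The group $D'=\psi(D)$ is of the kind treated in (2), and $\psi$ maps $N_{S^3}(D)$ into $N_{S^3}(D')$.

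Lemma \ref{lem:basic}\ref{it:twist} provides bijections $Z_i^D\to Z_i^{D'}$ that are equivariant along $\psi$. Pulling back the Latin square found in (2), we obtain a $W$-invariant Latin square on the sets $Z_i^D$. It need not contain $T^D$, but its existence is all that \ref{h:obs} requires. So Theorem \ref{thm:latin} gives a $W$-invariant Latin square $T_D\supseteq T^D$.

\smallskip\noindent(4) \emph{Assembling the pieces.}
Let $D$ run over representatives of the $S^3$-conjugacy classes of $\cF$-diagonal subgroups of type $P$, and set
\[
T'=T\cup\bigcup_D S^3\cdot(T_D\setminus T^D).
\]
A pair contained in a triple of $T_D\setminus T^D$ is not covered by $T$, so its stabilizer in $S^3$ is exactly $D$. Suppose that triples in $g(T_D\setminus T^D)$ and $h(T_E\setminus T^E)$ share a pair. Then $gDg^{-1}=hEh^{-1}$, so $D=E$ and $g^{-1}h$ normalizes $D$. Both triples then lie in the Latin square $gT_D$, so they are equal.

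Hence $T'$ is a partial product. Its entries lie in $X'$, and it covers every pair whose stabilizer has type $P$.
\end{proof}

To start the induction, use (S1) and the Schur--Zassenhaus theorem to choose a complement $E$ to $\Inn(S)$ in $\Aut_\cF(S)$. The group $G_0=S\rtimes E$ has one orbit $[S,\alpha]$ for each class in $\Out_\cF(S)$.

\begin{theorem}\label{thm:bisets}
Let $\Omega$ be an $\cF$-characteristic biset with $n_P\geq80|S|^{14}n_R$ for all $P<R\leq S$. Then $\Omega$ is the underlying biset of a Sylow loop with fusion system $\cF$.
\end{theorem}

\begin{proof}
By stability, $X=\Omega_{\{S\}}$ is a disjoint union of some number $c\geq1$ of copies of $G_0$. Identify it with the group $G_0\times\ZZ/c$. The multiplication table of this group is a partial product that is complete on $\{S\}$. By Lemma \ref{lem:basic}\ref{it:singular}, $\Omega$ has room over $X$ at every $P<S$. Now apply Theorem \ref{thm:extend} and Lemma \ref{lem:isotope}.
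\end{proof}

The parameterization of \cite{GR} shows that room can always be made.

\begin{prop}\label{prop:room}
Let $X$ be an $\cF$-generated biset that is stable on a family $\cH$. If $\cH\neq\emptyset$, assume that $p\nmid|X|/|S|$. Then $X$ is contained in a characteristic biset $\Omega$ such that $\Omega_\cH=X_\cH$ and $\Omega$ has room over $X$ at every $P\notin\cH$.

If $\cH=\{S\}$ and $X=X_\cH$, we can also arrange that $n_P\leq81|S|^{14}\max_{|R|>|P|}n_R$ for all $P<S$.
\end{prop}

\begin{proof}
We construct $\Omega$ as a virtual biset $\sum c_P\Omega_P$ with $c_P\in\ZZ$. Here $P$ runs over fully normalized representatives of the conjugacy classes of $\cF$. Any such combination is $\cF$-generated and stable. Say that the orbit $[Q,\ph]$ has the type of $Q$.

By Theorem \ref{thm:GR}, changing $c_P$ affects only orbits of type $P$ or of a type of smaller order. Increasing $c_P$ by one increases $n_P$ by a fixed positive integer, which is at most $|S|^2$. We choose the $c_P$ in order of decreasing $|P|$. We ensure that each orbit of a type already treated occurs at least as often in $\Omega$ as in $X$, and equally often if the type is in $\cH$.

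Suppose $P\in\cH$. Choose $c_P$ so that $[P,\iota_P]$ occurs equally often in $\Omega$ and in $X$. The proper overgroups of the conjugates of $P$ lie in $\cH$ and have been treated, so $n_P(\Omega)=n_P(X)$. Both bisets are stable on $\cH$, so $|\Omega^\ph|=|X^\ph|$ for every morphism $\ph$ whose source is conjugate to $P$. Hence all orbits of type $P$ occur equally often in the two.

Suppose $P\notin\cH$. Let $Y$ be the honest biset made up of the orbits of $\Omega$ whose types have order greater than $|P|$, together with the orbits of $X$ of type $P$. Choose the least $c_P$ such that
\[n_P\geq80|S|^{12}\max(1,|Y^\ph|)\]
for every morphism $\ph$ whose source is conjugate to $P$. If $P=S$ and $p$ divides this $c_S$, increase it by one. Then $\Omega-Y$ has a positive number of fixed points for each such $\ph$, and it has no orbits of larger type. So each orbit of type $P$ occurs in it with positive multiplicity. The displayed inequality is the required room at $P$.

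At the end $\Omega$ is an honest biset containing $X$, and it is characteristic by \eqref{eq:top}. In the situation of the last statement, put $N=\max_{|R|>|P|}n_R$. Then $|Y^\ph|\leq|S|^2N$ by Lemma \ref{lem:basic}\ref{it:singular}, and the minimality of $c_P$ gives $n_P<80|S|^{14}N+|S|^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Every saturated fusion system on a group $S$ of order $p^m$ is the fusion system of a Sylow loop of order at most $|S|\,(81|S|^{14})^m$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:room} to $X=G_0$ and $\cH=\{S\}$. Extend the multiplication table of $G_0$ by Theorem \ref{thm:extend}, and apply Lemma \ref{lem:isotope}. We have $n_S=|Z(S)|\leq|S|$. Induction on $k$ then gives $n_P\leq|S|\,(81|S|^{14})^k$ whenever $|S:P|=p^k$. The order of the loop is $n_1$.
\end{proof}

\section{Loops arising from linking systems}\label{sec:linking}

The multiplication table of $G_0$ is only the smallest possible starting point. In this section we start instead from a locality $(\cL,\Delta,S)$ with fusion system $\cF$, in the sense of Chermak \cite{Ch}. Here $\cL$ is a finite partial group and $\Delta$ is a nonempty family. We need only the following standard properties, written with conjugation on the left (see \cite[Section 2]{Ch} and \cite{Ch2}).
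\begin{itemize}
\item[(L1)] $S$ is a Sylow $p$-subgroup of the group $N_\cL(S)$. Multiplication by $S$ is always defined and makes $\cL$ a biset. For $f\in\cL$, the map $c_f\colon S_f\to S$ is conjugation by $f$, and $S_f\in\Delta$.
\item[(L2)] A product $f_1\cdots f_k$ is defined exactly when the domain of the partial map $c_{f_1}\circ\dots\circ c_{f_k}$ belongs to $\Delta$. The associative, inverse and cancellation laws hold for defined products, and $c_{f^{-1}}=c_f^{-1}$.
\item[(L3)] Every $c_f$ lies in $\cF$, and every morphism of $\cF$ with source in $\Delta$ is a restriction of some $c_f$.
\end{itemize}

\begin{theorem}\label{thm:localities}
Let $(\cL,\Delta,S)$ be a locality with saturated fusion system $\cF$. There is a Sylow loop $L$ for $\cF$ such that $L_\Delta=\cL$ and the product of $L$ extends that of $\cL$. In particular, $N_L(P)$ is the group $N_\cL(P)$ for every $P\in\Delta$.
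\end{theorem}

\begin{proof}
Let $T$ be the set of triples $(f,g,fg)$ with $fg$ defined in $\cL$. By (L1) and (L2), $T$ is a partial product. Suppose that a pair $(f,g)$ in $Z_1\times Z_2$ has a stabilizer whose type is in $\Delta$. Then $fg$ is defined, so the pair is covered. Such a pair with entries $f\in Z_1$ and $h\in Z_3$ is covered by $(f,f^{-1}h,h)$. The remaining case is symmetric. So $T$ is complete on $\Delta$.

If $D$ is an $\cF$-diagonal subgroup with type in $\Delta$, then $T^D$ is a Latin square on the three sets $Z_i^D$. These are nonempty by (L3), so they have the same size. Varying $D$ shows that $\cL$ is stable on $\Delta$. Moreover $|\cL|/|S|\equiv|N_\cL(S)|/|S|\not\equiv0\pmod p$.

Now apply Proposition \ref{prop:room} and Theorem \ref{thm:extend} with $X=\cL$ and $\cH=\Delta$. Finally apply Lemma \ref{lem:isotope}, with $e$ the identity of $\cL$.
\end{proof}

Every saturated fusion system has a centric linking locality \cite{Ch}, and its underlying biset is the centric part of $\Lambda_\cF$ \cite[Theorem C]{GR}. We therefore obtain the following.

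\begin{cor}
Every saturated fusion system $\cF$ has a Sylow loop whose centric part is the centric part of $\Lambda_\cF$, multiplied as in the centric linking system.
\end{cor}

For the next application, recall that the Benson--Solomon system $\cF_{\mathrm{Sol}}(3)$ is a saturated fusion system on a Sylow $2$-subgroup $S$ of $\mathrm{Spin}_7(3)$, with a single class of involutions. It is not the fusion system of any finite group with Sylow subgroup $S$ \cite{So,LO}. Henke, Libman and Lynd \cite{HLL} construct a locality for it in which $\Delta$ consists of all nontrivial subgroups and $C_\cL(Z(S))\cong\mathrm{Spin}_7(3)$.

\begin{cor}
There is a Sylow loop $L$ with fusion system $\cF_{\mathrm{Sol}}(3)$ in which $N_L(P)$ is a group for every $1\neq P\leq S$, and $C_L(Z(S))\cong\mathrm{Spin}_7(3)$.
\end{cor}

Consequently, any proof that Solomon's group does not exist must use the associative law for some triple of elements that does not successively conjugate any nontrivial subgroup of $S$ into $S$.

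\section{Subsystems and the minimal characteristic biset}\label{sec:subsystems}

A subgroup that is centric in a subsystem need not be centric in $\cF$, which makes the two linking systems hard to compare. Loops involve no choice of a family of subgroups. The following statement contains Theorem \ref{D}, and it does not require the smaller loops to satisfy a Sylow condition.

\begin{theorem}\label{thm:sub}
For $j=1,\dots,k$, let $S_j\leq S$ be a subgroup of the nucleus of a finite loop $L_j$. Assume that all the maps between subgroups of $S_j$ induced by conjugation in $L_j$ lie in $\cF$. Then there is a Sylow loop $L$ for $\cF$ that contains each $L_j$ as a subloop, with $L_j\cap S=S_j$.
\end{theorem}

\begin{proof}
Put
\[
Y_j=S\times_{S_j}(L_j\setminus S_j)\times_{S_j}S,\qquad X=S\sqcup Y_1\sqcup\dots\sqcup Y_k .
\]
Then $X$ is an $\cF$-generated biset containing each $L_j$. It has the following property. Suppose that $u\in L_j$ and $aub\in L_j$, with $a,b\in S$. If $u\notin S_j$, then $a,b\in S_j$. In any case, $a\in S_j$ if and only if $b\in S_j$.

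Let $T_0$ consist of the triples $(s,u,su)$ and $(u,s,us)$ with $s\in S$ and $u\in X$. This is a partial product, because both actions are free. For $j\geq1$, let $T_j$ consist of the $S^3$-translates of the triples $(x,y,xy)$ with $x,y\in L_j\setminus S_j$. We claim that $T=T_0\cup T_1\cup\dots\cup T_k$ is a partial product.

By invariance, it suffices to compare such a triple $t=(x,y,xy)\in T_j$ with a triple $t'\in T$ that shares a pair with it. The shared pair includes $x$ or $y$, which lies in $Y_j$. So $t'$ lies in $T_0$ or in $T_j$.

If $t'\in T_0$, then $t'=(x,s,xs)$ with $xs=xy$, or $t'=(s,y,sy)$ with $sy=xy$. The property above gives $s\in S_j$. Cancellation in $L_j$ then gives $y\in S_j$ or $x\in S_j$, a contradiction.

If $t'\in T_j$, write $t'=g\cdot t''$ with $g\in S^3$ and $t''$ a triple of $L_j$. The shared entry in $Y_j$ forces two components of $g$ to lie in $S_j$, and the other shared entry forces the third to do so as well. Then $t'$ belongs to the multiplication table of $L_j$, so $t'=t$. This proves the claim.

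Apply Proposition \ref{prop:room} and Theorem \ref{thm:extend} with $\cH=\emptyset$, and then Lemma \ref{lem:isotope} with $e=1\in S$. The resulting loop extends $T$, and $T$ contains the multiplication table of every $L_j$.
\end{proof}

In particular, any two Sylow loops for $\cF$ are contained in a third, and any chain of saturated subsystems is realized by a chain of subloops.

Theorem \ref{thm:bisets} does not apply to the minimal characteristic biset, which has no room to spare. If $\cF$ is constrained, then $\Lambda_\cF$ is a group by \cite[Theorem B]{GR}. It can also be a loop that is not a group.

\begin{example}
Let $G=\mathrm{GL}_3(2)$ and let $S\cong D_8$ be its unitriangular subgroup, so that $\cF=\cF_S(G)$ is the $2$-fusion system of $A_6$. The orbits of the biset $G$ are the six Bruhat cells, and only the largest is free. Its complement is characteristic and has $104$ elements, so it is the biset $\Lambda_\cF$ of \cite[Example 7.6]{GR}. Let $T$ consist of the triples $(x,y,xy)$ of $G$ with nontrivial stabilizer. This partial product on $\Lambda_\cF$ covers exactly the pairs with nontrivial stabilizer.

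Replace the third coordinate by its inverse, so that the three kinds of pair become cyclically symmetric. Label the cells by words in the simple reflections $\sigma,\tau$. The free orbits of pairs with labels $(u,v)$ correspond to the double cosets of $S\cap S^u$ and $S\cap{}^vS$ in $S$ of size $|S\cap S^u|\cdot|S\cap{}^vS|$. A count in $D_8$ gives one free orbit for each of
\[
(\sigma,\tau\sigma),\quad(\tau\sigma,\sigma\tau),\quad(\sigma\tau,\sigma),\quad(\tau,\sigma\tau),\quad(\sigma\tau,\tau\sigma),\quad(\tau\sigma,\tau).
\]
It gives two for each of $(\sigma\tau,\sigma\tau)$ and $(\tau\sigma,\tau\sigma)$, and no others.

The free orbits of the three kinds can therefore be grouped into ten triangles with matching labels. Take the three rotations of $(\sigma,\tau\sigma,\sigma\tau)$, the three rotations of $(\tau,\sigma\tau,\tau\sigma)$, and two copies of each of $(\sigma\tau,\sigma\tau,\sigma\tau)$ and $(\tau\sigma,\tau\sigma,\tau\sigma)$.

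Each triangle comes from a triple. Choose pairs $(x,y)$, $(y,z_1)$ and $(z_2,x)$ in its three orbits, and write $z_2=az_1b$ with $a,b\in S$. Then $(x,y,z_1b)$ has its pairs in the same three orbits. Adding the orbits of these ten triples to $T$ gives a product.

By Lemma \ref{lem:isotope}, $\Lambda_\cF$ is a Sylow loop of order $104$. It is not a group, because $3$ divides the order of $\Aut_\cF(V)$ for a four-subgroup $V$ but does not divide $104$.
\end{example}

\begin{question}
Is $\Lambda_\cF$ the underlying biset of a Sylow loop for every saturated fusion system $\cF$?
\end{question}

\begin{thebibliography}{HLL}

\bibitem[Al]{Al} A. A. Albert, \emph{Quasigroups. I}, Trans. Amer. Math. Soc. \textbf{54} (1943).

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

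\bibitem[BLO]{BLO} C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Ch1]{Ch} A. Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013).

\bibitem[Ch2]{Ch2} A. Chermak, \emph{Finite localities I}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[Ev]{Ev} T. Evans, \emph{Embedding incomplete latin squares}, Amer. Math. Monthly \textbf{67} (1960).

\bibitem[GR]{GR} M. Gelvin and S. P. Reeh, \emph{Minimal characteristic bisets for fusion systems}, J. Algebra \textbf{427} (2015). Numbering refers to arXiv:1403.6884.

\bibitem[GJ]{GJ} J. E. Graver and W. B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A \textbf{15} (1973).

\bibitem[HP]{HP} M. Hall and L. J. Paige, \emph{Complete mappings of finite groups}, Pacific J. Math. \textbf{5} (1955).

\bibitem[HLL]{HLL} E. Henke, A. Libman and J. Lynd, \emph{Punctured groups for exotic fusion systems}, Trans. London Math. Soc. \textbf{10} (2023).

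\bibitem[Hi]{Hi} A. J. W. Hilton, \emph{The reconstruction of latin squares with applications to school timetabling and to experimental design}, Math. Programming Stud. \textbf{13} (1980).

\bibitem[LS]{LS} I. J. Leary and R. Stancu, \emph{Realising fusion systems}, Algebra Number Theory \textbf{1} (2007).

\bibitem[LO]{LO} R. Levi and B. Oliver, \emph{Construction of 2-local finite groups of a type studied by Solomon and Benson}, Geom. Topol. \textbf{6} (2002); correction, \textbf{9} (2005).

\bibitem[Pa]{Pa} S. Park, \emph{Realizing a fusion system by a single finite group}, Arch. Math. \textbf{94} (2010).

\bibitem[Pu]{Pu} L. Puig, \emph{Frobenius categories versus Brauer blocks}, Progr. Math. 274, Birkh\"auser, 2009.

\bibitem[RS]{RS} K. Ragnarsson and R. Stancu, \emph{Saturated fusion systems as idempotents in the double Burnside ring}, Geom. Topol. \textbf{17} (2013).

\bibitem[Ro]{Ro} G. R. Robinson, \emph{Amalgams, blocks, weights, fusion systems and finite simple groups}, J. Algebra \textbf{314} (2007).

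\bibitem[So]{So} R. Solomon, \emph{Finite groups with Sylow 2-subgroups of type .3}, J. Algebra \textbf{28} (1974).

\bibitem[Wi]{Wi} R. M. Wilson, \emph{The necessary conditions for $t$-designs are sufficient for something}, Utilitas Math. \textbf{4} (1973).

\end{thebibliography}

\end{document}
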